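# INITIAL CORRELATIONS IN THE KADANOFF–BAYM EQUATIONS: SHARP BOUNDS FOR ALL TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A correlated initial state adds a term to the Kadanoff–Baym equations (KBE) which is commonly expected to die out within a few collision times. For fermions, we replace this expectation by exact statements, valid for any initial state and interaction strength. The term obeys one inequality, and every function compatible with it occurs in a system with two-body forces. Omitting the term at fixed self-energies changes the Green's functions by at most a number $\kappa$ determined by the initial state, uniformly in time. For thermal states of Hubbard models of any size, $\kappa\le\beta|U|/8$. We also give a necessary and sufficient condition on the retarded self-energy which guarantees the decay of the term. Finally, without assuming any damping, we prove weakening of initial correlations for a class of strongly interacting quantum dots and, in the time average, for the weakly coupled Hubbard model.

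## 1. Introduction and basic equations

Quantum kinetic theory rests on Bogolyubov's idea that a many-particle system forgets the correlations with which it was prepared. In the KBE [1], these correlations give rise to an additional self-energy $\Sigma^{in}$. Its diagrammatic structure is well understood, but this structure does not tell us (i) which functions can occur as $\Sigma^{in}$, (ii) how large an error its omission causes at long times, and (iii) when it actually decays.

General initial states were treated by Danielewicz [2] and Wagner [3]. Kremp, Semkat and Bonitz [4] derived $\Sigma^{in}$ by functional differentiation. They argued that it is damped within the correlation time and supported this by calculations in second Born approximation. Van Leeuwen and Stefanucci [5] obtained the complete expansion in initial correlations of all orders, and Karlsson et al. [6] included the term in the time-diagonal theory. These works give no error bounds.

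On the rigorous side, Gramsch and Potthoff [7] constructed the exact self-energy of finite lattices with thermal initial states. Cornean, Moldoveanu and Pillet [8] constructed the retarded self-energy of samples coupled to leads. Madsen et al. [9] recently proved the damping of the equilibrium correlation function for weak coupling, dimension $d\ge4$ and short kinetic times. To our knowledge, questions (i)–(iii) have remained open.

We consider fermions with a Hamiltonian $H(t)$ that conserves fermion parity, and set $\hbar=1$. The state $\langle\dots\rangle$ at time $t_0$ is arbitrary, except that odd operators have zero mean. Let $\mathfrak h$ be the Hilbert space of the orbitals for which the KBE are written. It may contain all orbitals or only some, such as those of a quantum dot or a single momentum state. For odd operators $X,Y$ we define

$$(X,Y)=\langle X^\dagger Y+YX^\dagger\rangle,\qquad (X,FY)=\langle YX^\dagger\rangle. \tag{1}$$

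After removal of null vectors and completion, the first form gives a Hilbert space $\mathcal K$. The second defines an operator $0\le F\le1$ on $\mathcal K$.

Let $\Psi^\dagger(t):\mathfrak h\to\mathcal K$ map an orbital $u$ to its Heisenberg creation operator $\psi^\dagger(u,t)$. The anticommutation relations mean that $\Psi(t)\Psi^\dagger(t)=1$. The correlation functions and the spectral function are

$$g^<(t,t')=i\Psi(t)F\Psi^\dagger(t'),\quad g^>(t,t')=-i\Psi(t)(1-F)\Psi^\dagger(t'),\quad A(t,t')=\Psi(t)\Psi^\dagger(t'). \tag{2}$$

Further, $g^R=-iA$ for $t\ge t'$, $g^A=iA$ for $t\le t'$, and $f(t)=-ig^<(t,t)$. We abbreviate

$$\Psi_0=\Psi(t_0),\quad f_0=f(t_0),\quad A(t)=A(t,t_0),\quad P=\Psi_0^\dagger\Psi_0,\quad Q=1-P.$$

Our recurring example is the Hubbard interaction $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$, with any one-particle Hamiltonian $h_0$. Here

$$[H,\psi^\dagger(u)]=\psi^\dagger(h_0u)+\tfrac U2\chi^\dagger(u),\qquad \chi^\dagger_{x\sigma}=(2n_{x,-\sigma}-1)\psi^\dagger_{x\sigma}. \tag{3}$$

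The operators $\chi^\dagger_{x\sigma}=-e^{i\pi n_{x\uparrow}n_{x\downarrow}}\psi^\dagger_{x\sigma}e^{-i\pi n_{x\uparrow}n_{x\downarrow}}$ are again canonical. Hence $\chi^\dagger(u)$ has norm $\|u\|$, both as an operator and in $\mathcal K$.

We assume throughout that $\Psi(t)$ is continuously differentiable in norm. This holds for every finite system with continuous $H(t)$, and for the infinite systems used below. In particular, it holds for the Hubbard model on $\mathbb Z^d$. There the double commutator of $H$ with $\psi^\dagger(u)$ is a sum $\sum_ju_jX_j$ of uniformly bounded odd operators of fixed range. Distant terms anticommute, so $\ddot\Psi$ is bounded.

The analysis has three parts:

I. We separate the field operator into its propagated initial value and a fluctuating force, and introduce a measure of the initial correlations (Sec. 2).

II. We characterize $\Sigma^{in}$ and bound its effect on the Green's functions and on the kinetic equation (Secs. 3 and 4). The main results are Eq. (17) with its converse, and Eqs. (19) and (23).

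III. We prove weakening of initial correlations in two interacting models (Sec. 5).

## 2. Self-energy and strength of the initial correlations

We first derive an exact Langevin equation. This step is not new in substance. It combines time-dependent Mori projection [10] with Kato's parallel transport [11], and for finite thermal systems it is equivalent to the construction of Ref. [7].

Define

$$h=i\dot\Psi\Psi^\dagger,\qquad J=i\dot\Psi-h\Psi. \tag{4}$$

From $\Psi\Psi^\dagger=1$ we get $h=h^\dagger$ and $J\Psi^\dagger=0$. For two-body forces, $h$ is the Hartree–Fock Hamiltonian. The vector $J^\dagger u$ is the part of $[H,\psi^\dagger(u)]$ orthogonal to all creation operators of $\mathfrak h$. In the Hubbard model, Eq. (3) therefore gives $\|J\|\le|U|/2$ whenever $h_0$ leaves $\mathfrak h$ invariant.

Let $W$ be the unitary solution of

$$i\dot W=-(\Psi^\dagger J+J^\dagger\Psi)W,\qquad W(t_0)=1. \tag{5}$$

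Then $i\partial_t(\Psi W)=h\Psi W$, so that $\Psi(t)W(t)=u_h(t)\Psi_0$, where $u_h$ is the unitary propagator of $h$. We introduce the force and its kernel,

$$\xi(t)=J(t)W(t),\qquad \Gamma(t,s)=\xi(t)\xi^\dagger(s). \tag{6}$$

Since $\xi\Psi_0^\dagger=J\Psi^\dagger u_h=0$, we have $\xi=\xi Q$. The kernel $\Gamma$ is positive. It does not depend on $t_0$, because $W(t)W^\dagger(s)$ does not. Equation (5) now yields

$$i\partial_s[\xi(t)W^\dagger(s)]=\xi(t)\Psi_0^\dagger u_h^\dagger(s)J(s)+\Gamma(t,s)\Psi(s)=\Gamma(t,s)\Psi(s).$$

Integration from $s=t_0$ to $s=t$ gives the Langevin equation

$$[i\partial_t-h(t)]\Psi(t)=J(t)=-i\int_{t_0}^tds\,\Gamma(t,s)\Psi(s)+\xi(t). \tag{7}$$

We multiply by $\Psi_0^\dagger$ and use that $t_0$ is arbitrary. For $t\ge t'$ this gives

$$[i\partial_t-h(t)]A(t,t')=-i\int_{t'}^tds\,\Gamma(t,s)A(s,t'). \tag{8}$$

Thus $\Sigma^R(t,s)=-i\Theta(t-s)\Gamma(t,s)$ is the retarded self-energy. By Eq. (8), the unique solution of the Volterra equation (7) is

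$$\Psi(t)=A(t)\Psi_0+\int_{t_0}^tds\,g^R(t,s)\xi(s). \tag{9}$$

We now turn to the initial state. Its correlations will be measured by

$$B=QF\Psi_0^\dagger,\qquad C=B^\dagger B=\Psi_0F^2\Psi_0^\dagger-f_0^2,\qquad \kappa=\|C\|^{1/2}. \tag{10}$$

These quantities do not depend on $H(t)$. Since $F^2\le F$, we have $0\le C\le f_0(1-f_0)$.

Although $C$ is a one-particle operator, it detects correlations of every order. Indeed, $C=0$ means that $\langle\psi^\dagger(u)Y\rangle=\langle\{\psi^\dagger(f_0u),Y\}\rangle$ for all odd $Y$. If $\mathfrak h$ contains all orbitals, this is exactly the recursion that generates Wick's theorem without anomalous contractions.

For a finite system, write the density operator as $\sum_mp_m|m\rangle\langle m|$, with eigenvectors of definite parity. By Eq. (1), the odd operators $|m\rangle\langle n|$ with $p_m+p_n>0$ form an orthogonal basis of $\mathcal K$, and

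$$F\,|m\rangle\langle n|=\frac{p_m}{p_m+p_n}\,|m\rangle\langle n|. \tag{11}$$

Hence $C$ is related to the one-particle quantum Fisher information [12]. For a pure state, $F^2=F$ and $C=f_0(1-f_0)$.

Consider next the grand canonical state of a Hamiltonian $H_{\rm ini}$, which need not be related to $H(t)$. Equation (11) becomes

$$F=n_F(L),\qquad n_F(\omega)=(e^{\beta\omega}+1)^{-1},\qquad LX=[H_{\rm ini}-\mu N,X].$$

Put $L_d=PLP+QLQ$. Then $\|L-L_d\|=\|QLP\|=\|J_{\rm ini}\|$, where $J_{\rm ini}$ is the operator (4) formed with $H_{\rm ini}$.

We use a standard Fourier argument for operator functions [13]. The function $-n_F'(\omega)=\frac\beta4\cosh^{-2}(\beta\omega/2)$ has a positive Fourier transform. Therefore

$$n_F(\omega)=\frac12-\int d\tau\,m(\tau)\frac{\sin\omega\tau}{\tau},\qquad m\ge0,\qquad\int d\tau\,m(\tau)=\frac\beta4.$$

Since $\|e^{iL\tau}-e^{iL_d\tau}\|\le|\tau|\,\|L-L_d\|$, the operator $D=n_F(L)-n_F(L_d)$ obeys

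$$\|D\|\le\tfrac\beta4\|J_{\rm ini}\|. \tag{12}$$

Now $n_F(L_d)$ commutes with $P$, so $B=QD\Psi_0^\dagger$. We arrive at

$$\kappa\le\frac\beta4\|J_{\rm ini}\|,\qquad\text{and for Hubbard models}\qquad \kappa\le\frac{\beta|U_{\rm ini}|}8. \tag{13}$$

The second bound is independent of size, dimension, filling and $h_0$. Its constant is optimal. For a half-filled single site, $L$ interchanges $\psi^\dagger$ and $\chi^\dagger$ with the factor $U_{\rm ini}/2$, which gives $\kappa=\frac12\tanh(\beta|U_{\rm ini}|/4)$.

For a single orbital there is also a bound that is uniform in temperature. Let $\epsilon=(\psi^\dagger,L\psi^\dagger)\ne0$ be its Hartree–Fock energy measured from $\mu$. We have $|n_F(\omega)-n_F(\epsilon)|\le|\omega-\epsilon|/|\epsilon|$. This is obvious for $\omega\epsilon\le0$. Otherwise it follows from the convexity of $n_F$ for $\omega>0$ and its concavity for $\omega<0$. Since $\kappa$ is the distance of $F\psi^\dagger$ from the multiples of $\psi^\dagger$,

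$$\kappa\le\|[n_F(L)-n_F(\epsilon)]\psi^\dagger\|\le\|J_{\rm ini}\|/|\epsilon|. \tag{14}$$

## 3. Generalized Kadanoff–Baym equations and error bounds

We multiply Eq. (7) from the right by $iF\Psi^\dagger(t')$ or by $-i(1-F)\Psi^\dagger(t')$, and insert the adjoint of Eq. (9) in the last term. Using $\xi\Psi_0^\dagger=0$, we find

$$[i\partial_t-h(t)]g^\gtrless(t,t')=\int_{t_0}^tds\,\Sigma^R(t,s)g^\gtrless(s,t')+\int_{t_0}^{t'}ds\,\Sigma^\gtrless(t,s)g^A(s,t')+S(t)g^A(t_0,t'), \tag{15}$$

where

$$\Sigma^<(t,s)=i\xi(t)F\xi^\dagger(s),\qquad\Sigma^>(t,s)=-i\xi(t)(1-F)\xi^\dagger(s),\qquad S(t)=\xi(t)B. \tag{16}$$

These are the generalized KBE of Ref. [4], with $\Sigma^{in}(t,s)=S(t)\delta(s-t_0)$.

No other continuous kernels with $\Sigma^R=\Theta(\Sigma^>-\Sigma^<)$ satisfy Eq. (15). To see this, subtract the two equations, which gives an equation of the form (8). Its value at $t'=t$ fixes $h$. The difference $\delta\Sigma$ of two retarded kernels then obeys $\int_{t'}^tds\,\delta\Sigma(t,s)A(s,t')=0$. Differentiation in $t'$ and Gronwall's inequality give $\delta\Sigma=0$. Next, Eq. (15) at $t'=t_0$ fixes $S$, and the same argument fixes $\Sigma^\gtrless$. Our results therefore apply to the exact $\Sigma^{in}$, however it is derived.

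Let $\varphi(t)\in\mathfrak h$ be piecewise continuous, with bounded support in $[t_0,\infty)$. Schwarz's inequality for the vectors $Bu$ and $\int dt\,\xi^\dagger(t)\varphi(t)$ reads

$$\Big|\int dt\,(\varphi(t),S(t)u)\Big|^2\le(u,Cu)\iint dt\,ds\,(\varphi(t),\Gamma(t,s)\varphi(s)). \tag{17}$$

Thus *the retarded self-energy limits the initial correlation term at all times*. We show below that Eq. (17) cannot be strengthened.

First we answer question (ii). Let $\tilde g^\gtrless$ solve the original KBE, that is, Eq. (15) and its adjoint with $S=0$ and the same $h$, $\Sigma^\gtrless$ and $f_0$. This solution is unique: the adjoint equation fixes $\tilde g^\gtrless(t_0,t')$, and Eq. (15) is then a linear Volterra equation in $t$.

The derivation of Eq. (15) holds for any bounded Hermitian operator in place of $F$. Replacing $F$ by $PFP+QFQ$ leaves $\Sigma^\gtrless$ and $f_0$ unchanged and removes $S$. Consequently,

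$$g^\gtrless(t,t')-\tilde g^\gtrless(t,t')=i\Psi(t)\,[\Psi_0^\dagger B^\dagger+B\Psi_0]\,\Psi^\dagger(t'). \tag{18}$$

The operator in brackets is off-diagonal with respect to $P$ and $Q$, so its norm is $\kappa$. Also, $\Psi(t)\Psi_0^\dagger=A(t)$. We conclude that, *for every initial state, every $H(t)$ and all $t,t'\ge t_0$,*

$$\|g^\gtrless(t,t')-\tilde g^\gtrless(t,t')\|\le\kappa\,\min\{1,\ \|g^R(t,t_0)\|+\|g^R(t',t_0)\|\}. \tag{19}$$

The error never accumulates, even under permanent driving, and it disappears wherever the propagator is damped. For a thermal Hubbard state it stays below $\beta|U_{\rm ini}|/8$, whatever the interaction after $t_0$.

A similar bound holds on the contour with an imaginary branch. Its mixed term $\Sigma^\rceil\star g^\lceil$ comprises our term $Sg^A$ and a part of our $\Sigma^\gtrless$ [5]. For a finite thermal system, Eq. (21) of Ref. [7] gives the exact lesser self-energy on that contour. In our notation it is $i\xi(t)n_F(L_d)\xi^\dagger(t')$, and the retarded one coincides with ours. Dropping the whole mixed term thus replaces $F$ by $PFP+Qn_F(L_d)Q$. This differs from $F$ by $QD+PDQ$, whose two summands have orthogonal ranges. By Eq. (12), the error in $g^\gtrless$ is at most $\sqrt2\,\beta\|J_{\rm ini}\|/4$ for all times.

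We come to question (i). For the rest of this section, $\mathfrak h$ is finite-dimensional, with orthonormal basis $e_j$. Suppose we are given

- a continuous Hermitian $h(t)$ and a continuous positive kernel $\Gamma$,
- matrices $0\le f_0\le1$ and $0\le C\le f_0(1-f_0)$,
- a continuous $S(t)$ obeying Eq. (17).

We construct a system with exactly these data.

Every positive kernel factorizes [14] as $\Gamma(t,s)=v(t)v^\dagger(s)$, where $v(t)$ maps an auxiliary Hilbert space $\mathfrak k$ to $\mathfrak h$. By Eq. (17) and the Riesz theorem, $S(t)=v(t)B_1$ with $B_1^\dagger B_1\le C$. Enlarge $\mathfrak k$ by a copy of $\mathfrak h$ on which $v$ vanishes, and put $B_2=B_1\oplus(C-B_1^\dagger B_1)^{1/2}$. Then $S=vB_2$ and $B_2^\dagger B_2=C$. Hence $B_2=R\,[f_0(1-f_0)]^{1/2}$ with $\|R\|\le1$.

The maps

$$Z_\pm=\begin{pmatrix}f_0^{1/2}\\ \pm R(1-f_0)^{1/2}\end{pmatrix}:\ \mathfrak h\to\mathfrak h\oplus\mathfrak k$$

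obey $Z_\pm^\dagger Z_\pm\le1$. Thus $Z_\pm Z_\pm^\dagger$ are admissible one-particle density matrices, with first block column $(f_0,\pm B_2)$.

Now take fermions $\psi$ on $\mathfrak h$, fermions $b$ on $\mathfrak k$, and one immobile fermion $a$, as in the Falicov–Kimball model [15]. With $\zeta=2a^\dagger a-1$, let

$$H(t)=\sum_{jk}h_{jk}(t)\psi_j^\dagger\psi_k+\zeta\sum_j\big[\psi_j^\dagger\,b(v^\dagger(t)e_j)+{\rm h.c.}\big]. \tag{20}$$

As the initial state, we choose the equal mixture of the two Wick states with $\zeta=\pm1$ and density matrices $Z_\pm Z_\pm^\dagger$. Wick's theorem in each sector gives

$$F\psi^\dagger(u)=\psi^\dagger(f_0u)+\zeta b^\dagger(B_2u),$$

so $f_0$ and $C$ have the prescribed values. Since $\zeta$ is conserved, the Heisenberg equations are linear. Eliminating $b$ yields Eq. (7) with the prescribed $h$ and $\Gamma$, and with $\xi^\dagger(t)u=\zeta b^\dagger(v^\dagger(t)u)$. By uniqueness of the kernels, the initial correlation term is $vB_2=S$.

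We have shown that *for given $h$, $\Gamma$, $f_0$ and $C$, a continuous function $S$ is the initial correlation term of some Fermi system if and only if it obeys Eq. (17). Two-body forces suffice to realize it.*

This also answers question (iii). Assume that $\|\Gamma(t,t)\|=\|J(t)\|^2$ is bounded, and that $\Gamma(t,s)\to0$ as $t\to\infty$ for each fixed $s\ge t_0$. For any $\delta>0$, the vector $Bu$ is the sum of three parts: one orthogonal to all $\xi^\dagger(s)\mathfrak h$, a finite sum $\sum_i\xi^\dagger(s_i)u_i$, and a remainder of norm below $\delta$. Then

$$\|S(t)u\|\le\sum_i\|\Gamma(t,s_i)u_i\|+\delta\sup_t\|J(t)\|,$$

and so $S(t)\to0$.

Conversely, suppose that $\Gamma(t,s)\not\to0$ for some $s$, and that $0<f_0<1$. The function $S(t)=\lambda\Gamma(t,s)$ obeys Eq. (17) with $C=\lambda^2\Gamma(s,s)$. It is therefore realized for small $\lambda>0$, and it does not decay.

In summary, *a bounded retarded self-energy forces $\Sigma^{in}$ to decay, in every system and state having this self-energy, if and only if $\Sigma^R(t,s)\to0$ for each fixed $s$.* No clustering property of the initial state is needed.

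## 4. Initial correlation integral of the non-Markovian kinetic equation

On the time diagonal, Eq. (15) and its adjoint give

$$\dot f+i[h,f]=I+I^{IC}, \tag{21}$$

with

$$I(t)=\int_{t_0}^tds\,[\Sigma^<(t,s)g^>(s,t)-\Sigma^>(t,s)g^<(s,t)]+{\rm h.c.},\qquad I^{IC}(t)=-iS(t)A^\dagger(t)+{\rm h.c.}$$

Since $S=\xi B$ and $\|\xi\|=\|J\|$, we have at once

$$\|I^{IC}(t)\|\le2\kappa\,\|J(t)\|\,\|g^R(t,t_0)\|. \tag{22}$$

Much more can be said about the time integral if $\mathfrak h$ is a single orbital. This case covers each momentum state $p$ of a finite homogeneous lattice with spin-diagonal Green's functions: by uniqueness, the single-orbital kernels are the diagonal elements of the full ones.

Equation (8) gives $\partial_t|A(t)|^2=-2\,{\rm Re}\int_{t_0}^tds\,A^*(t)\Gamma(t,s)A(s)$, and hence

$$\int_{t_0}^T\!\!\int_{t_0}^Tdt\,ds\,A^*(t)\Gamma(t,s)A(s)=1-|A(T)|^2.$$

We insert $\varphi=A$ on $[t_0,T]$ into Eq. (17) and note that $I^{IC}=2\,{\rm Im}(A^*S)$. The result is

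$$\Big|\int_{t_0}^Tdt\,I^{IC}(t)\Big|\le2\kappa\sqrt{1-|g^R(T,t_0)|^2}\qquad\text{for all }T\ge t_0. \tag{23}$$

Thus *the net change of an occupation number produced by $I^{IC}$ never exceeds $2\kappa$*, even if nothing is damped.

For example, prepare a homogeneous lattice in a thermal state of a Hubbard Hamiltonian, and drive it arbitrarily far from equilibrium while keeping these symmetries. Equations (13), (14) and (23) give

$$\Big|f_p(T)-f_p(t_0)-\int_{t_0}^Tdt\,I_p(t)\Big|\le|U_{\rm ini}|\,\min\Big\{\frac\beta4,\frac1{|\epsilon_p|}\Big\}. \tag{24}$$

In the weak coupling limit $U_{\rm ini}\sim U\to0$, the pointwise bound (22) is of order $U^2$, like a Boltzmann collision term. It would allow an effect of order one on the kinetic time scale $U^{-2}$. Equation (24) shows that the effect is only $O(U)$, on this and every longer time scale.

The constants in Eqs. (19), (22) and (23) are optimal. Take $h=0$, $\Gamma=v^2$ with a constant $v>0$, and $S=iv\kappa$. These data are realized by Eq. (20). With $\theta=v(t-t_0)$ one finds

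$$A=\cos\theta,\qquad I^{IC}=2\kappa v\cos\theta,\qquad f-\tilde f=\kappa\sin2\theta.$$

Equations (22) and (23) are then equalities for all times, and Eq. (19) is an equality at $t=t'$, $\theta=\pi/4$.

The same construction shows that the damping within a correlation time proposed in Ref. [4] cannot hold uniformly in the initial state. Take any scalar kernel $\Gamma$, however short its range, and any time $t_1$ with $\Gamma(t_1,t_1)>0$. The function

$$S(t)=e^{i\alpha}\,\Gamma(t,t_1)\sqrt{f_0(1-f_0)/\Gamma(t_1,t_1)} \tag{25}$$

obeys Eq. (17) with $C=f_0(1-f_0)$. For a suitable phase $\alpha$, it turns Eq. (22) into an equality at $t_1$. Initial correlations can therefore return at any prescribed time, like a Loschmidt echo. The only universal envelope of $I^{IC}$ is the one-particle propagator.

As a by-product, we obtain an error bound for the generalized Kadanoff–Baym ansatz [16] with exact propagators. Equations (2) and (10) give

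$$g^<(t,t_0)-ig^R(t,t_0)g^<(t_0,t_0)=i\Psi(t)B.$$

The error of the ansatz is thus at most the value of $\kappa$ at the earlier time. For a Hubbard model in equilibrium, it is at most $\beta|U|/8$ for all time differences.

## 5. Model illustrations and discussion

So far, decay of $S$ or $I^{IC}$ was deduced from decay of $\Sigma^R$ or $g^R$. We now treat two models in which no such input is needed. In both, the initial state is arbitrary.

**Quantum dot.** Let $\mathfrak h$ consist of the finitely many orbitals of a dot. The Hamiltonian of the dot is continuous and bounded in $t$, and may contain interactions of any strength. The dot is coupled by $\sum_jb^\dagger(\mathcal Te_j)\psi_j+{\rm h.c.}$ to noninteracting leads with one-particle Hamiltonian $h_L=\int\omega\,dE(\omega)$. The self-energies (16) now include the leads. We assume that the level width is positive at all energies,

$$\mathcal T^\dagger dE(\omega)\mathcal T\ge\Delta(\omega)\frac{d\omega}{2\pi},\qquad\Delta_\Omega:=\inf_{|\omega|\le\Omega}\Delta(\omega)>0\quad\text{for every }\Omega. \tag{26}$$

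An example is the Anderson impurity with a Lorentzian level width. Some condition of this kind is necessary, since bound states prevent decay even without interaction [17].

Fix a unit vector $u$. Put $y(s)=A(s)u$ for $s\ge t_0$, and $y(s)=0$ otherwise. The Heisenberg equation of the leads is linear, and its solution gives

$$\langle\{b(w,t),\psi^\dagger(u,t_0)\}\rangle=\Big(w,\,-i\int_{t_0}^tds\,e^{-ih_L(t-s)}\mathcal Ty(s)\Big).$$

By Schwarz's inequality in $\mathcal K$, the left side is at most $\|w\|$ in modulus. The integral therefore has norm at most one, and Eq. (26) implies

$$\int\frac{d\omega}{2\pi}\,\Delta(\omega)\Big\|\int_{t_0}^tds\,e^{i\omega s}y(s)\Big\|^2\le1\qquad\text{for all }t. \tag{27}$$

Let $k_\Omega(s)\propto[\sin(\Omega s/4)/s]^4$ have unit integral. Its Fourier transform is bounded by one and vanishes for $|\omega|>\Omega$. Plancherel's theorem and Fatou's lemma turn Eq. (27) into

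$$\int ds\,\|(k_\Omega*y)(s)\|^2\le1/\Delta_\Omega.$$

The convolution is also uniformly continuous, so it tends to zero as $s\to\infty$.

The commutators $[H(t),\psi_j]$ are uniformly bounded, so $\ell=\sup_t\|\dot\Psi(t)\|$ is finite. It bounds both $\|J\|$ and the Lipschitz constant of $y$ on $[t_0,\infty)$. Hence

$$\limsup_{t\to\infty}\|y(t)\|\le\ell\int ds\,|s|k_\Omega(s)=O(1/\Omega).$$

Letting $\Omega\to\infty$ shows that $A(t)\to0$. With Eqs. (9) and (22) we obtain, *for every initial state, interaction strength and bounded driving of the dot,*

$$g^R(t,t_0)\to0,\qquad I^{IC}(t)\to0,\qquad g^\gtrless(t,t')-\int_{t_0}^t\!ds\!\int_{t_0}^{t'}\!ds'\,g^R(t,s)\Sigma^\gtrless(s,s')g^A(s',t')\to0 \tag{28}$$

as $t,t'\to\infty$. The rigorous relaxation results for interacting dots known to us [18] establish the stronger property of convergence to a steady state, but they require weak interaction.

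**Hubbard lattice.** We take the closed Hubbard model on $\mathbb Z^d$, $d\ge3$, with unit nearest-neighbor hopping and constant $U\ne0$. The space $\mathfrak h$ contains all orbitals. Fix an orbital $j=(x,\sigma)$ and a time window $[s,s+T]$, with $s\ge t_0$ and $T=|U|^{-2/3}$. Below, $c$ denotes constants depending only on $d$.

The essential point is that $\Gamma$ does not depend on the initial time. Inside the window we may compute it from the force $\xi_s$ belonging to the initial time $s$. By Eq. (7) and $\|\Gamma(t,t')\|\le U^2/4$,

$$\|\xi_s(t)-J(t)\|\le U^2T/4.$$

Since $\chi_j^\dagger$ anticommutes with the fields on all other sites,

$$J^\dagger(t)e_j=\tfrac U2Y(t),\qquad Y(t)=\chi_j^\dagger(t)-\sum_{\sigma'}\alpha_{\sigma'}(t)\psi^\dagger_{x\sigma'}(t),\qquad|\alpha_{\sigma'}|\le1.$$

Let $Y^0(t)$ be the same expression, with the same coefficients, but with the fields evolving freely from time $s$ on. By Eq. (3) and Duhamel's formula, this changes each field by at most $|U|T/2$ in operator norm. Since $Y$ is a cubic polynomial in the fields, $\|Y-Y^0\|\le c|U|T$.

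The anticommutator of two odd monomials is a sum of terms, each containing an anticommutator of two fields. For free fields on the same site, the latter is zero or the $d$-th power of a Bessel function. Therefore

$$|(Y^0(t),Y^0(t'))|\le c\,(1+|t-t'|)^{-d/2},$$

which is integrable for $d\ge3$. For a scalar function $\phi$ supported in the window, Young's inequality gives $\|\int dt\,\phi Y^0\|\le c\|\phi\|_2$. Collecting the estimates, and using $\|\phi\|_1\le T^{1/2}\|\phi\|_2$ and $|U|T^{3/2}=1$, we find

$$\Big[\iint dt\,dt'\,\phi^*(t)\Gamma_{jj}(t,t')\phi(t')\Big]^{1/2}\le c|U|\,\|\phi\|_2+cU^2T\|\phi\|_1\le c|U|\,\|\phi\|_2. \tag{29}$$

Finally we apply Eq. (17), with the true initial time $t_0$, to $u=e_k$ and $\varphi(t)=S_{jk}(t)e_j$ on the window. *For every initial state and every $s\ge t_0$,*

$$\int_s^{s+|U|^{-2/3}}dt\,|S_{jk}(t)|^2\le c\,U^2C_{kk}. \tag{30}$$

This should be compared with the pointwise bound $|S_{jk}|\le\frac12|U|\,C_{kk}^{1/2}$. In each window, $|S_{jk}|$ can exceed a fraction $\delta$ of that bound only for a total time $c/\delta^2$. This time is independent of $U$, while the window grows without limit as $U\to0$. In this sense a microscopic correlation time exists for all initial states, however strongly correlated.

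The results have three limitations. They rely on the positivity of the anticommutator and so do not extend to bosons as they stand. They concern the explicit term $\Sigma^{in}$ at the exact self-energies $\Sigma^\gtrless$, which themselves depend on the initial state. In particular, they do not control self-consistent approximations or derive the Boltzmann equation. Lastly, Eq. (30) is a time average for individual matrix elements, and it does not prove pointwise decay of $I^{IC}$ in the closed lattice.

Within this scope, Eq. (17) determines the admissible initial correlation terms completely. It can also serve as a test of approximations: a pair $\Sigma^R$, $\Sigma^{in}$ that violates it with $C=f_0(1-f_0)$ belongs to no Fermi system. Equations (13), (19) and (23) bound, before any time propagation, the error made by leaving the term out.
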